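\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{A Short Proof That a Stable Marriage Requires Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{open}{Open Problem}[section]

\newcommand{\dft}[1]{{\bfseries\emph{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\maketitle

\begin{abstract}
Gonczarowski, Nisan, Ostrovsky, and Rosenbaum proved that finding a stable marriage between $n$ women and $n$ men takes $\Omega(n^2)$ bits of communication, and hence $\Omega(n^2)$ Boolean queries. Their bound allows randomization, and allows any fixed fraction $\e<1/2$ of the couples to be wrong. It also covers verifying stability and several related problems.

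We prove all of these bounds by a simpler reduction from disjointness. The participants stand in a row, and each of them ranks some ``favorites'' first, the left neighbor next, and the right neighbor after that. One short lemma shows that a pair of mutual favorites makes everyone standing between them change partners. As a separate application, we bend the row into a ring and obtain the $\Omega(n^2)$ bound for two problems that those authors left open: (A)~approximation with any fixed $\e<1$, and (B)~finding just one couple of a stable marriage.
\end{abstract}

\paragraph{Keywords:} stable marriage; approximate stability; communication complexity; query complexity; disjointness.

\section{Introduction}
\label{sec:intro}

An instance of the Stable Marriage Problem consists of $n$ \dft{women} and $n$ \dft{men}, each of whom ranks all members of the other side. We must pair them up so that no woman and man would both rather have each other than their spouses. Gale and Shapley~\cite{GS62} showed that this can always be done, in $\Oh(n^2)$ steps. Knuth~\cite{Knuth76} asked whether fewer steps suffice, and Gusfield~\cite{Gusfield87} asked the same about checking a proposed solution.

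Ng and Hirschberg~\cite{HN90} gave negative answers for deterministic algorithms that look up entries and ranks in the preference lists. Segal~\cite{Segal07} proved a quadratic bound on the deterministic and nondeterministic communication needed to find a stable marriage. Randomization and approximation were then handled by Gonczarowski, Nisan, Ostrovsky, and Rosenbaum~\cite{GNOR19} (see also~\cite{OR14}), whose main theorem is the subject of this paper.

\begin{theorem}[\cite{GNOR19}; informal, see Section~\ref{sec:results}]
\label{thm:informal}
Each of the following tasks takes $\Omega(n^2)$ queries in the worst case, even for a randomized algorithm that may ask any yes/no question about the women's preferences and any yes/no question about the men's preferences:
\begin{enumerate}[label={(\alph*)}]
\item producing a marriage that is stable, or close to a stable one;
\item telling a stable marriage from one that is far from all stable marriages;
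\item deciding if a specified couple belongs to some/every stable marriage;
\item listing $\e n$ couples that belong to some/every stable marriage.
\end{enumerate}
\end{theorem}

The only earlier proof of the full theorem that we know of is that of~\cite[Section~5]{GNOR19}, whose construction also appears in~\cite{OR14}.\footnote{Numbered references to~\cite{GNOR19} follow the arXiv version dated July 25, 2018.} It splits each side into three tiers, each with its own form of preference list. Pigeonhole arguments determine which tiers marry which, a further argument determines the order in which they do so, and the two resulting marriages are then compared. For exact stability, \cite[Section~4]{GNOR19} gives another proof, which passes through incomplete lists and the Rural Hospitals Theorem.

Our proof, which is all in Section~\ref{sec:proof}, has one rule for all preference lists and one lemma. Women and men alternate along a row. Ordinarily they pair off from left to right, so each woman marries her right neighbor. If a woman near the left end leaves with a man near the right end, then the others still pair off from left to right, and so each woman between the two now marries her \emph{left} neighbor. This change of parity replaces the tiers, the pigeonhole arguments, and the ordering argument. Stability is only ever applied to two neighbors or to the couple that leaves.

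Several ingredients are borrowed. From~\cite{GNOR19,OR14} we take the use of unique disjointness, the encoding of the two sets at the tops of the preference lists, and the aim of making one common element change most couples. That one local change can propagate along a chain of neighbors and break every couple is well known in distributed computing; see Flor\'een, Kaski, Polishchuk, and Suomela~\cite[Section~2.2]{FKPS08}. The device of protecting a participant by a fallback partner who ranks that participant first appears in~\cite[Appendix~B]{GNOR19}, where it is attributed to~\cite{GF13}, and in Rosenbaum's lower bound for stable roommates~\cite{Rosenbaum26}. Our contribution is to let a single row serve all three purposes: it holds the input, supplies the fallback partners, and carries the change.

Like the earlier proof, ours cites the randomized lower bound for disjointness~\cite{KS92,Razborov92}. Some such bound is unavoidable: checking a marriage is itself an instance of disjointness on $n^2$ elements~\cite[Remark~4.1]{GNOR19}, so the communication form of the theorem implies a linear lower bound for disjointness. The only other result that we use is the existence of a stable marriage.

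The row is also easy to generalize. In Section~\ref{sec:ring}, which is not needed for Theorem~\ref{thm:informal}, we use a ring to show that finding even one stable couple takes $\Omega(n^2)$ bits. This answers Open Problems~7.3 and~7.4 of~\cite{GNOR19}, up to the logarithmic factor that is also unresolved for exact stability.

\section{Model and Preliminaries}
\label{sec:prelims}

\subsection{The Stable Marriage Problem}

A \dft{marriage market} has a set $W$ of $n$ women and a set $M$ of $n$ men. Every participant has a \dft{preference list}, which strictly orders the entire other side. A \dft{marriage} is a perfect matching between $W$ and $M$, viewed as a set of $n$ couples in $W\times M$.

\begin{Definition}[Stability]
A woman and a man \dft{block} a marriage if each ranks the other above his or her spouse. A marriage is \dft{stable} if no pair blocks it.
\end{Definition}

\begin{theorem}[Gale and Shapley~\cite{GS62}]
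\label{thm:gs}
Every marriage market has a stable marriage.
\end{theorem}

\begin{Definition}[Approximate Stability~\cite{GNOR19}]
The \dft{divorce distance} is the metric $d(\mu,\nu)=n-|\mu\cap\nu|$, which counts the women whose spouses in $\mu$ and $\nu$ differ. A marriage is \dft{$(1-\e)$-stable} if it is within distance $\e n$ of some stable marriage, and is \dft{$\e$-unstable} otherwise.
\end{Definition}

\subsection{Communication Complexity}

We use the standard two-party model (see~\cite{KN97}). Alice and Bob each hold an input, and they share random coins. Unless stated otherwise, a protocol must give both of them a correct output with probability at least $2/3$ on every legal input.\footnote{All outputs below have $\Oh(n\log n)$ bits, so the bounds are unaffected if only one party must learn the output.} Its \dft{cost} is the largest number of bits that it ever exchanges. In problems about marriage markets, Alice holds the women's lists and Bob holds the men's lists.

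In \dft{unique disjointness} on a universe $U$, Alice holds $X\subseteq U$ and Bob holds $Y\subseteq U$. They are promised that $|X\cap Y|\le1$, and must decide whether $X\cap Y=\varnothing$.

\begin{theorem}[Communication Complexity of Unique Disjointness~\cite{KS92,Razborov92}]
\label{thm:disj}
There is a constant $c>0$ such that for all sufficiently large finite $U$, every protocol for unique disjointness on $U$ has cost at least $c|U|$.
\end{theorem}

\section{Main Results}
\label{sec:results}

We begin with the precise form of Theorem~\ref{thm:informal}. The next two statements are Theorems~3.1 and~3.2 of~\cite{GNOR19}, with the same ranges of $\e$.

\begin{theorem}[Finding an Approximately-Stable Marriage]
\label{thm:find}
For each fixed $0\le\e<1/2$, every protocol that finds a $(1-\e)$-stable marriage has cost $\Omega(n^2)$.
\end{theorem}

\begin{theorem}[Related Problems]
\label{thm:related}
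Every protocol for any of the following tasks has cost $\Omega(n^2)$:
\begin{enumerate}[label={(\alph*)},ref={\alph*}]
\item\label{part:verify} deciding if a publicly known marriage is stable or $\e$-unstable, where $0\le\e<1$ is fixed;
\item\label{part:pair} deciding if a publicly known couple belongs to some/every stable marriage;
\item\label{part:list} listing at least $\e n$ couples that belong to some/every stable marriage, where $0<\e\le1$ is fixed.
\end{enumerate}
\end{theorem}

Taking $\e=0$ in Theorem~\ref{thm:find} and in Theorem~\ref{thm:related}(\ref{part:verify}) gives the bounds for finding and verifying an exactly stable marriage. Query bounds follow by the usual simulation.

\begin{corollary}[Query Complexity]
\label{cor:query}
Let a query be any Boolean function of the women's lists, or any Boolean function of the men's lists. Every randomized algorithm for a task in Theorem~\ref{thm:find} or~\ref{thm:related} makes $\Omega(n^2)$ queries in the worst case.
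\end{corollary}

Indeed, Alice and Bob can both run the algorithm on their shared coins, and whoever can answer a query does so with one bit. As the functions are arbitrary, this also covers separate preprocessing of the two sides' lists.

The remaining two results go beyond~\cite{GNOR19}. The same simulation turns them into query bounds.

\begin{theorem}[Finding a Single Stable Couple]
\label{thm:single}
Fix $0<\gamma\le1$. Suppose that on every market with a unique stable marriage, a protocol outputs a couple of that marriage with probability at least $\gamma$. Then its cost is $\Omega(n^2)$.
\end{theorem}

\begin{corollary}[Arbitrarily Weak Approximation]
\label{cor:weak}
Theorem~\ref{thm:find} holds for each fixed $0\le\e<1$.
\end{corollary}

\section{Proof of the Main Theorem}
\label{sec:proof}

\subsection{Embedding Disjointness into a Row}

\subsubsection{Preference Description}

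Let $k\ge1$ be an integer with $2k<n$. Place the participants $1,2,\ldots,2n$ in a row, the odd ones being women and the even ones men. Choose $k$ women at the left end and $k$ men near the right end:
\[
A=\{1,3,\ldots,2k-1\},\qquad B=\{2n-2k,\,2n-2k+2,\ldots,2n-2\}.
\]
No member of $A$ is adjacent to a member of $B$, and $2n\notin B$.

Let $X,Y\subseteq A\times B$ satisfy $|X\cap Y|\le1$. Call $b$ a \dft{favorite} of $a$ if $(a,b)\in X$, and call $a$ a favorite of $b$ if $(a,b)\in Y$. The list of every participant $p$ is
\[
\text{favorites of $p$}\quad\succ\quad p-1\quad\succ\quad p+1\quad\succ\quad\text{the rest of the other side},
\]
with the first and last groups sorted by position and nonexistent neighbors omitted. Alice can write the women's lists from $X$, and Bob can write the men's lists from $Y$.

\subsubsection{Stable Marriage Description}

\begin{lemma}
\label{lem:row}
This market has exactly one stable marriage. It marries the pair in $X\cap Y$, if there is one, and pairs off all other participants consecutively from left to right.
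\end{lemma}

\begin{Example}
For $n=5$ and $k=2$, the marriage is as follows, where in the second line $3$ marries $8$.
\[
\begin{array}{ll}
X\cap Y=\varnothing: & \boxed{1\ \ 2}\ \ \boxed{3\ \ 4}\ \ \boxed{5\ \ 6}\ \ \boxed{7\ \ 8}\ \ \boxed{9\ \ 10}\\[6pt]
X\cap Y=\{(3,8)\}: & \boxed{1\ \ 2}\ \ \ \mathbf{3}\ \ \boxed{4\ \ 5}\ \ \boxed{6\ \ 7}\ \ \mathbf{8}\ \ \ \boxed{9\ \ 10}
\end{array}
\]
\end{Example}

\begin{proof}[Proof of Lemma~\ref{lem:row}]
Consider any stable marriage; one exists by Theorem~\ref{thm:gs}.

\emph{Step 1: If $q$ is married to a favorite $p$, then this couple is in $X\cap Y$.} Otherwise $q$ is neither a favorite nor a neighbor of $p$, so $p$ prefers $p+1$ to $q$. Since $p\in A\cup B$, the neighbor $p+1$ exists and has no favorites, and therefore ranks $p$ first. So $p$ and $p+1$ block.

\emph{Step 2: If $X\cap Y=\{(a,b)\}$, then $a$ is married to $b$.} Otherwise, by Step~1, neither of them is married to a favorite, and they block.

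\emph{Step 3: The others pair off consecutively.} They form either the whole row, or the intervals $[1,a-1]$, $[a+1,b-1]$, and $[b+1,2n]$. All of these have even length, as $a$ is odd and $b$ is even. By Step~1, nobody in them is married to a favorite. Hence, if $p$ and $p+1$ lie in one interval and $p$ is not married to $p-1$, then $p$ and $p+1$ must be married to each other, or else they block. This applies to the first two members of each interval, then to the next two, and so on.
\end{proof}

\subsection{Derivation of the Lower Bounds}

\begin{proof}[Proof of Theorems~\ref{thm:find} and~\ref{thm:related}]
For a constant $0<\delta\le1$ chosen below and large $n$, let $k$ be the largest integer with $2k<\delta n$. By Theorem~\ref{thm:disj}, deciding whether $X\cap Y=\varnothing$ costs $\Omega(k^2)=\Omega(n^2)$ bits. It is thus enough to read this answer off any correct output for each task.

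Let $\mu$ be the stable marriage of Lemma~\ref{lem:row}. Since it is unique, ``some'' and ``every'' mean the same here. Let $\mu_*=\{(1,2),(3,4),\ldots,(2n-1,2n)\}$. If $X\cap Y=\varnothing$, then $\mu=\mu_*$. If $X\cap Y=\{(a,b)\}$, then no woman in $[a,b]$ marries her right neighbor, and at most $2k-1$ women lie outside $[a,b]$. Thus
\[
X\cap Y=\varnothing\ \Longrightarrow\ \mu=\mu_*,
\qquad\qquad
X\cap Y\ne\varnothing\ \Longrightarrow\ |\mu\cap\mu_*|<\delta n.
\]

For Theorem~\ref{thm:find}, take $\delta=1-2\e$, so that $d(\mu,\mu_*)>2\e n$ when the sets intersect. A correct output $\nu$ has $d(\nu,\mu)\le\e n$. By the triangle inequality, the sets are disjoint iff $d(\nu,\mu_*)\le\e n$.

For Theorem~\ref{thm:related}(\ref{part:verify}), take $\delta=1-\e$. Then $\mu_*$ is stable if the sets are disjoint, and is $\e$-unstable otherwise.

For Part~(\ref{part:pair}), take $\delta=1$. Woman $2k-1$ lies in every possible interval $[a,b]$, so the sets are disjoint iff $(2k-1,2k)\in\mu$.

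For Part~(\ref{part:list}), take $\delta=\e$. The sets are disjoint iff all of the listed couples belong to $\mu_*$.
\end{proof}

This completes the proof of Theorem~\ref{thm:informal}.

\section{Extension: Finding a Single Stable Couple}
\label{sec:ring}

Two features of the row stand in the way of Theorem~\ref{thm:single}: the couples at its ends rarely change, and most participants have only two possible spouses. We therefore close it into a ring and give everyone $r+1$ neighbors, for a large constant $r$. Every couple of the stable marriage will then indicate \emph{where} $X$ and $Y$ intersect.

\subsection{Embedding Disjointness into a Ring}

\subsubsection{Preference Description}

Fix $r\ge1$, let $n$ be large, and let $k=\lfloor n/(6r(r+1))\rfloor$. Index the women $w_i$ and the men $m_j$ modulo $n$. Each participant ranks favorites first, then $r+1$ \dft{neighbors}, and then the rest, with the first and last groups in any fixed order. The neighbors, in order of preference, are
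\[
w_i:\quad m_i\succ m_{i+1}\succ\cdots\succ m_{i+r},
\qquad\qquad
m_j:\quad w_{j-r}\succ w_{j-r+1}\succ\cdots\succ w_j.
\]
The role of a single member of $A\cup B$ is now played by $r$ participants. For $0\le t\le r$, the \dft{gate} of type $t$ at position $g$ consists of the following $r-t$ women and $t$ men:
\[
\{w_i : g-r+t\le i<g\}\ \cup\ \{m_j : g\le j<g+t\}.
\]
For each $s\in\{0,\ldots,r\}$, take gates $F_{s,1},\ldots,F_{s,k}$ of type $s$ and gates $G_{s,1},\ldots,G_{s,k}$ of type $r-s$. Put these $2k(r+1)$ gates at distinct multiples of $3r$ in $[1,n]$. The indices in a gate at $g$ lie in $[g-r,g+r)$, so the gates are disjoint, and members of different gates are never neighbors.

The universe is $U=\{0,\ldots,r\}\times\{1,\ldots,k\}^2$. Its $k^2$ elements with first coordinate $s$ form \dft{block}~$s$. For $z=(s,u,v)\in U$, fix a set $C_z$ of $r$ disjoint couples that matches $F_{s,u}$ with $G_{s,v}$; their types make this possible. A couple in $C_z$ determines its two gates, and hence determines $z$. Given $X,Y\subseteq U$, for each $(w,m)\in C_z$ make $m$ a favorite of $w$ if $z\in X$, and make $w$ a favorite of $m$ if $z\in Y$. There are no other favorites.

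\subsubsection{Stable Marriage Description}

\begin{lemma}
\label{lem:ring}
If $X\cap Y=\{z\}$ and $z$ is in block $s$, then the market has a unique stable marriage. Each of its couples either lies in $C_z$, or is of the form $(w_i,m_{i+t})$ with $t\in\{s,r-s\}$.
\end{lemma}

\begin{proof}
Consider any stable marriage. Every gate member is ranked first by a neighbor: for $w_i$ this is $m_{i+r}$, and for $m_j$ it is $w_j$. Indeed, if the gate has type $t$ and position $g$, then $i+r\in[g+t,g+r)$ and $j\in[g,g+t)$, so this neighbor is in no gate and has no favorites. A gate member whose spouse is neither a favorite nor a neighbor would block with this neighbor. Hence, if anyone is married to a favorite, then the two are mutual favorites, so their couple is in $C_z$. It follows that every couple of $C_z$ is married: otherwise neither of its members is married to a favorite, and they block.

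Removing the two gates matched by $C_z$ splits the ring into two arcs. Let either of these gates have position $g$ and type $t\in\{s,r-s\}$. The other has type $r-t$ and position $h$, where we take $g<h<g+n$. The arc from the first to the second consists of exactly the participants
\[
w_i\ \text{ and }\ m_{i+t}\qquad\text{for } g\le i<h-t.
\]
We show by induction on $i$ that $w_i$ marries $m_{i+t}$. Neither is married to a favorite. Apart from favorites, $w_i$ ranks above $m_{i+t}$ only the men $m_i,\ldots,m_{i+t-1}$, and $m_{i+t}$ ranks above $w_i$ only the women $w_{i+t-r},\ldots,w_{i-1}$. Each of these belongs to the gate at $g$ or to an earlier couple of the induction, and so is taken. Thus $w_i$ and $m_{i+t}$ are married, since they would otherwise block. Applying this to both arcs determines the whole marriage.
\end{proof}

\subsection{Derivation of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
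Let the given protocol have cost $L$. Set $T=\lceil2/\gamma\rceil$ and $r=\lceil3T/c\rceil$, with $c$ as in Theorem~\ref{thm:disj}. To solve unique disjointness on $U$, Alice and Bob build the market above and perform $T$ independent trials of the following kind.

They run the protocol and obtain a couple. If it is $(w_i,m_{i+t})$ with $0\le t\le r$, they select blocks $t$ and $r-t$. If it lies in some $C_z$, they select the block of $z$. Otherwise they select nothing. Alice sends the part of $X$ in the selected blocks, using at most $2k^2$ bits, and Bob replies with one bit saying whether it meets $Y$.

They declare the sets disjoint iff no trial finds a common element. On disjoint sets this is always right. If $|X\cap Y|=1$, then by Lemma~\ref{lem:ring} each trial finds the common element with probability at least $\gamma$, so the error probability is at most $(1-\gamma)^T\le e^{-2}<1/3$. Theorem~\ref{thm:disj} now gives
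\[
T\,(L+2k^2+1)\ \ge\ c\,(r+1)k^2\ \ge\ 3Tk^2,
\]
and so $L\ge k^2-1=\Omega(n^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Run a protocol that finds a $(1-\e)$-stable marriage, and use the shared coins to pick one of its $n$ couples uniformly. If the stable marriage is unique, then it contains this couple with probability at least $\gamma=\frac23(1-\e)$. Apply Theorem~\ref{thm:single}.
\end{proof}

\section{Commentary and Open Problems}
\label{sec:commentary}

Every task above can be solved with $\Oh(n^2\log n)$ bits, by having Alice send all of her lists. Our embeddings use only the \emph{set} of each participant's favorites, so Alice's input is described by $\Oh(n^2)$ bits. They therefore cannot close the logarithmic gap, and the following question of~\cite{GNOR19} is untouched.

\begin{open}
Can a stable marriage be found with $o(n^2\log n)$ bits of communication?
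\end{open}

The constant that we obtain in Theorem~\ref{thm:single} is of order $\gamma^4$, and we have not tried to optimize it. At the other extreme, a uniformly random couple succeeds with probability $1/n$ at no cost.

\begin{open}
How does the cost of finding one stable couple with probability $\gamma$ depend on $\gamma$, when $1/n<\gamma=o(1)$?
\end{open}

\end{document}
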